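\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbf Z}\newcommand{\QQ}{\mathbf Q}\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}\newcommand{\PP}{\mathbf P}\newcommand{\qq}{\mathbf q}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\fo}{\mathfrak o}\newcommand{\fO}{\mathfrak O}\newcommand{\fp}{\mathfrak p}
\newcommand{\topo}{\mathrm{top}}\newcommand{\red}{\mathrm{red}}
\newcommand{\Fl}{\mathrm{Fl}}\newcommand{\End}{\mathrm{End}}
\newcommand{\dd}{\,\mathrm d}\newcommand{\ee}{\mathrm e}

\title{Topological zeta functions of groups, algebras, and modules at zero and at infinity}
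\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
Without any non-degeneracy assumption, we determine the leading term at infinity of the topological zeta function of an arbitrary algebra or module and, in the nilpotent case, its polar part at zero. This proves Rossmann's Coincidence Conjecture and all forms of his conjecture on the residue at zero. We disprove his conjectures on the degree and on the zeros, both for subalgebras and for submodules, and his conjecture on the existence of a pole at zero for submodules.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Local and topological zeta functions.}
Let $\fo$ be the ring of integers of a number field $k\subset\CC$ and let $\cA$ be a free $\fo$-module of rank $d\ge1$. We suppose that $\cA$ carries either a bilinear, not necessarily associative, multiplication (then $\cA$ is an \emph{algebra}) or a set $\cE$ of endomorphisms (then $\cA$ is a \emph{module}). The \emph{subobjects} of $\cA$ are its subalgebras or its $\cE$-submodules, respectively. The ideals of an algebra are an instance of the second case.

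For a $p$-adic field $K\supset k$ with valuation ring $\fO$ and residue field $\FF_q$, let $a_n(\cA_\fO)$ be the number of subobjects of index $q^n$ in $\cA_\fO=\cA\otimes\fO$. The local zeta function $\zeta_{\cA_\fO}(s)=\sum_n a_n(\cA_\fO)q^{-ns}$ is rational in $q^{-s}$. For nilpotent Lie rings and almost all $p$, such functions count the subgroups and normal subgroups of nilpotent groups \cite{GSS}. There are two limits ``$q\to1$'': the topological zeta function $\zeta_{\cA,\topo}(s)\in\QQ(s)$ of \cite{DL,dSL,Ros} and Evseev's reduced zeta function $\zeta_{\cA,\red}(T)\in\QQ(T)$ \cite{Evs}.

\paragraph{Non-degeneracy and four conjectures.}
The main theorems of Rossmann's paper \cite[Thms 4.10 and 6.7]{Ros} give convex-geometric formulae for $\zeta_{\cA_\fO}$ and $\zeta_{\cA,\topo}$, provided that certain polynomials are non-degenerate with respect to their Newton polytopes. This hypothesis usually fails \cite[\S7.3]{Ros}. From his computations, Rossmann extracted four conjectures \cite[\S8]{Ros} about what happens in general. They concern all algebras, and all modules with $\zeta_{\cA,\topo}\ne0$.
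\begin{enumerate}
\item[I.] The degree of $\zeta_{\cA,\topo}(s)$ is $-d$.
\item[II.] Zero is a pole of $\zeta_{\cA,\topo}(s)$.
\item[III.] All zeros of $\zeta_{\cA,\topo}(s)$ lie in the strip $0<\mathrm{Re}(s)<d-1$.
\item[IV.] If $\cA$ is nilpotent, then $\zeta_{\cA,\topo}$ (topological form) and each $\zeta_{\cA_\fO}$ (local form) have a simple pole at zero, with the same residue as for the zero multiplication.
\end{enumerate}
His \emph{Coincidence Conjecture} (see \cite[\S1.4.2]{LMV} and cf.\ \cite[Conj.\ 6.7]{LV}) further predicts that $\lim_{s\to\infty}s^d\zeta_{\cA,\topo}(s)=\lim_{T\to1}(1-T)^d\zeta_{\cA,\red}(T)$.

\paragraph{Earlier work.}
Conjecture I and the Coincidence Conjecture have been verified for explicit families, see \cite{Vol19,SVV} and, most recently, \cite{LMV}. Reunbrouck \cite{Reu} recast the local form of IV as $p$-adic convergence of the numbers $a_n(\cA_\fO)$. He proved it for ideals in class $2$ and for subalgebras of graded algebras, and he proved the local analogue of II for residually nilpotent algebras. Petschick and Reunbrouck \cite{PR} then established the local form of IV for subalgebras of all nilpotent algebras, together with a lower bound for the other poles. As far as we know, the local form for ideals and submodules, the topological form, and Conjectures I--III have remained open.

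\paragraph{Results I: the leading term at infinity.}
To treat both cases at once, we put $\cE=\emptyset$ for algebras and give modules the zero multiplication. For real numbers $0<\lambda_1<\dots<\lambda_d$, let $\Fl_\lambda(\cA)$ be the variety of complete flags $F_1\subset\dots\subset F_d=\cA_\CC$ such that
\[
\cE F_i\subset F_i\quad\text{and}\quad F_iF_j\subset F_{\max\{l\,:\,\lambda_l\le\lambda_i+\lambda_j\}}\qquad\text{for all }i,j.
\]

\begin{mainthm}\label{A}
For every algebra or module $\cA$ of rank $d$, we have $\deg\zeta_{\cA,\topo}\le-d$ and
\[
\lim_{s\to\infty}s^d\zeta_{\cA,\topo}(s)=\lim_{T\to1}(1-T)^d\zeta_{\cA,\red}(T)
=\int_{0<\lambda_1<\dots<\lambda_d}\chi(\Fl_\lambda(\cA))\,\ee^{-\lambda_1-\dots-\lambda_d}\dd\lambda .
\]
\end{mainthm}

We denote this number by $m(\cA)$. The integral is a finite sum of Euler characteristics times volumes of rational polytopes, like the formula in \cite[Thm 6.7]{Ros}. It gives only the leading term, but it requires neither non-degeneracy nor a resolution of singularities.

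\paragraph{Results II: the polar part at zero.}
We call $\cA$ \emph{nilpotent} if the series given by $\cA^{(1)}=\cA$ and $\cA^{(i+1)}=\cA\cA^{(i)}+\cA^{(i)}\cA+\cE\cA^{(i)}$ reaches $0$. This covers the nilpotent Lie algebras, associative algebras, and algebras of endomorphisms considered in \cite[\S8]{Ros}.

\begin{mainthm}\label{B}
Let $\cA$ be a nilpotent algebra or module of rank $d\ge2$ and let $c=\frac1{2(d-1)^2}$.
\begin{enumerate}
\item[(i)] For all $K$ and $n$, we have $a_n(\cA_\fO)\equiv\binom{n+d-1}{d-1}_q \bmod q^{\lceil cn\rceil}$. The function $\zeta_{\cA_\fO}(s)-\prod_{i=0}^{d-1}(1-q^{i-s})^{-1}$ is regular at $s=0$.
\item[(ii)] The function $\zeta_{\cA,\topo}(s)-\prod_{i=0}^{d-1}(s-i)^{-1}$ has no pole with $\mathrm{Re}(s)<c$.
\end{enumerate}
\end{mainthm}

Thus Conjecture IV holds in all its forms. For subalgebras, the regularity in (i) is the theorem of \cite{PR}. Part (ii) also shows that $\zeta_{\cA,\topo}\neq0$ for nilpotent modules, as predicted in \cite[\S8.3]{Ros}.

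\paragraph{Results III: counterexamples.}
By Theorem \ref{A}, Conjecture I amounts to $m(\cA)\ne0$. Negative Euler characteristics can cancel the positive ones exactly.

\begin{mainthm}\label{C}
Each of the following exists over $\ZZ$.
\begin{enumerate}
\item[(i)] An algebra of rank $78$ with $\deg\zeta_{\cA,\topo}<-78$, and a nilpotent Lie ring of class $2$ and rank $34$ whose topological ideal zeta function has degree $-35$.
\item[(ii)] A module of rank $1239$ such that $\zeta_{\cA,\topo}(0)$ is finite and non-zero.
\item[(iii)] A nilpotent commutative algebra such that $\zeta_{\cA,\topo}$ has a negative real zero, and a nilpotent Lie ring of class $2$ and rank $15$ whose topological ideal zeta function vanishes at $s=-13$.
\end{enumerate}
\end{mainthm}

Via the Mal'cev correspondence, the Lie rings yield counterexamples to I and III for normal subgroup zeta functions of nilpotent groups. Altogether, I--IV are decided for submodules, and I, III, and IV are decided for subalgebras. We have not been able to decide II for subalgebras of non-nilpotent algebras. Moreover, our subalgebra counterexamples are neither Lie nor associative, so I and III remain open for subalgebras within those two classes.

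\subsection*{\normalfont\itshape Notation}
We write $T=q^{-s}$ and $x^+=\max(x,0)$, and we put $\deg 0=-\infty$. A uniformiser of $K$ is denoted by $\pi$, and $\chi$ is the topological Euler characteristic. Points of a variety over $\FF_q$ are counted using a fixed model over $\fo$. ``Generic'' choices are made in a dense open subset of a $\QQ$-vector space, so they can be made over $\ZZ$.

\section{Topological zeta functions and virtual Poincar\'e polynomials}

We use the following description of $\zeta_{\cA,\topo}$ from \cite[Thms 5.12 and 5.16]{Ros}, which rests on \cite{DL,dSG}. There are finitely many $k$-varieties $V_i$ and rational functions $W_i(\qq,T)$ with three properties. First, the denominators of the $W_i$ are products of monomials and factors $1-\qq^aT^b$. Second, $W_i(\ee^h,\ee^{-sh})\in\QQ(s)[[h]]$. Third, for almost all primes $\fp$ of $k$ and all finite extensions $K$ of $k_\fp$,
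\begin{equation}\label{denef}
(1-q^{-1})^d\zeta_{\cA_\fO}(s)=\sum_i\#V_i(\FF_q)\,W_i(q,q^{-s}).
\end{equation}
For any formula of this kind, the \emph{limit} $\sum_i\chi(V_i)\,W_i(\ee^h,\ee^{-sh})|_{h=0}$ depends only on the left-hand sides. The limit of \eqref{denef} is $\zeta_{\cA,\topo}(s)$.

Let $\mathcal R=\QQ[\qq^{\pm1},(1-\qq^a)^{-1}:a\ge1]$. Fix $Q(\qq,T)=\prod_{j=1}^l(1-\qq^{a_j}T^{b_j})$, with all $b_j>0$, such that $QW_i\in\mathcal R[T^{\pm1}]$ for all $i$. We arrange that $\prod_{i=0}^{d-1}(1-\qq^iT)$ is among these factors.

Let $P(V;y)\in\ZZ[y]$ be the $E$-polynomial of $V_\CC$ evaluated at $(y,y)$. It is additive and multiplicative, $P(\mathbf A^1;y)=y^2$, and $P(V;1)=\chi(V)$.

\begin{lemma}\label{transfer}
Let $U_i$ be finitely many $k$-varieties and let $R_i\in\mathcal R$. If $\sum_i\#U_i(\FF_q)R_i(q)=0$ for almost all $\fp$ and all finite extensions $\FF_q$ of $\fo/\fp$, then $\sum_iP(U_i;y)R_i(y^2)=0$.
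\end{lemma}
\begin{proof}
After clearing denominators, the hypothesis says that two disjoint unions of varieties $U_i\times\mathbf A^j$ have the same number of points over every finite field to which $\fo[1/N]$ maps, for some $N$. By a theorem of Katz \cite[Thm 6.1.2]{Katz}, such varieties have the same $E$-polynomial.
\end{proof}

Let $X_n$ be the projective variety of $k[t]$-subobjects of colength $n$ in $\cA\otimes k[t]/t^n$. By definition, $\zeta_{\cA,\red}(T)=\sum_n\chi(X_n)T^n$. Put
\[
Z(y,T)=(1-y^{-2})^{-d}\sum_iP(V_i;y)\,W_i(y^2,T).
\]

\begin{prop}\label{Z}
We have $Z=\sum_nP(X_n;y)T^n$ and $Q(y^2,T)Z\in\ZZ[y^{\pm1},T]$. Moreover,
\begin{equation}\label{expand}
Z(\ee^{h/2},\ee^{-sh})=h^{-d}\bigl(\zeta_{\cA,\topo}(s)+O(h)\bigr).
\end{equation}
\end{prop}
\begin{proof}
Given $n$, $\fp$, and $\FF_q$, choose $K$ with residue field $\FF_q$ and ramification index at least $n$ over $k_\fp$. Then $\fO/\pi^n\approx\FF_q[t]/t^n$ as $\fo$-algebras. A subobject of index $q^n$ contains $\pi^n\cA_\fO$, so $a_n(\cA_\fO)=\#X_n(\FF_q)$. Expand the $W_i$ as Laurent series in $T$ over $\mathcal R$ and apply Lemma \ref{transfer} to each coefficient of \eqref{denef}. This proves the first claim. The second follows since $QZ$ is a Laurent polynomial in $T$. The third is immediate from $P(V_i;1)=\chi(V_i)$.
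\end{proof}

\section{Leading terms I: the behaviour at infinity}

\subsection{Integrals over weighted flags}

A \emph{weight function} on an $n$-dimensional complex vector space $E$ is a function of the form $\omega(\sum x_ie_i)=\max\{\lambda_i:x_i\ne0\}$, for a basis $(e_i)$ and real \emph{weights} $\lambda_i$. Subspaces, quotients, and direct sums inherit weight functions. If $\lambda_1<\dots<\lambda_n$, then $\omega$ is the same thing as a pair $(F,\lambda)$, where $F$ is a complete flag.

Let $f(F,\lambda)$ be a finite sum of products of a constructible function of $F$ and a bounded measurable function of $\lambda$. All integrands below are of this kind. Define
\[
\int_Ef\dd\omega=\int_{0<\lambda_1<\dots<\lambda_n}\ee^{-\lambda_1-\dots-\lambda_n}\int_{\Fl(E)}f(F,\lambda)\dd\chi(F)\dd\lambda .
\]
Call a weight function $\omega$ on $\cA_\CC$ \emph{compatible} if $\omega(xx')\le\omega(x)+\omega(x')$ and $\omega(\phi x)\le\omega(x)$ for all $x,x'\in\cA_\CC$ and $\phi\in\cE$. The integral in Theorem \ref{A} is then $\int_{\cA_\CC}[\omega\text{ is compatible}]\dd\omega$, where $[\,\cdot\,]$ denotes an indicator function.

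We repeatedly use that a constructible set with a torus action has the same Euler characteristic as its set of fixed points. Evseev \cite{Evs} used this principle to compute reduced zeta functions.

\begin{lemma}\label{loc}
\begin{enumerate}
\item[(i)] If $f$ is invariant under a torus acting on $E$ with weight spaces $E_1,\dots,E_r$, then
$\int_Ef\dd\omega=\int_{E_1}\dotsi\int_{E_r}f(\omega_1\oplus\dots\oplus\omega_r)\dd\omega_r\dotsm\dd\omega_1$.
\item[(ii)] If $\theta$ is a weight function on $E$ with weights $\sigma_j$, then $\int_E[\omega\ge\theta]\dd\omega=\exp(-\sum_j\sigma_j^+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fixed flags are the shuffles of flags of the $E_i$, and the shuffles correspond to the ways of distributing the weights among the $E_i$. This proves (i). For (ii), apply (i) to the diagonal torus of a basis defining $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

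Let $G(y,T)=Q(y^2,T)Z(y,T)$. By Proposition \ref{Z}, $G(\ee^{h/2},\ee^{-u})$ is a power series in $h$ and $u$. Let $G_j(h,u)$ be its homogeneous component of degree $j$. Since $Q(\ee^h,\ee^{-sh})=h^l\bigl(\prod_j(b_js-a_j)+O(h)\bigr)$, equation \eqref{expand} shows that
\[
G_j=0\ \text{ for }j<l-d,\qquad \zeta_{\cA,\topo}(s)=\frac{G_{l-d}(1,s)}{\prod_{j=1}^l(b_js-a_j)}.
\]
Hence $\deg\zeta_{\cA,\topo}\le-d$, and $s^d\zeta_{\cA,\topo}(s)$ tends to $m=G_{l-d}(0,1)/\prod_jb_j$. Setting $h=0$ instead gives
\[
\zeta_{\cA,\red}(\ee^{-u})=\frac{G(1,\ee^{-u})}{Q(1,\ee^{-u})}=u^{-d}\bigl(m+O(u)\bigr).
\]
This proves the first equality.

For the second, let $\CC^\times$ act on $X_n(\CC)$ by rescaling $t$. Viewed as lattices in $\cA_\CC[[t]]$, the fixed points have the form $\prod_jE_jt^j$ for subspaces $E_0\subset E_1\subset\dotsb$ of $\cA_\CC$. Putting $\omega(x)=\min\{j:x\in E_j\}$ identifies them with the compatible weight functions whose weights are non-negative integers with sum $n$. Therefore
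\[
\zeta_{\cA,\red}(\ee^{-u})=\sum_{\lambda\in\ZZ^d,\ 0\le\lambda_1\le\dots\le\lambda_d}\chi_\lambda\,\ee^{-u(\lambda_1+\dots+\lambda_d)},
\]
where $\chi_\lambda$ is the Euler characteristic of the variety of compatible weight functions with weights $\lambda$. This variety depends only on the signs of the numbers $\lambda_i-\lambda_j$ and $\lambda_i+\lambda_j-\lambda_{i'}$. It equals $\Fl_\lambda(\cA)$ if the weights are distinct and positive. So $u^d\zeta_{\cA,\red}(\ee^{-u})$ is a Riemann sum, which converges to the stated integral as $u\downarrow0$. \qed

\begin{ex}
Suppose that an algebra $\cA_\CC$ admits a torus of automorphisms with one-dimensional weight spaces. By Lemma \ref{loc}(i), $m(\cA)$ is the probability that $d$ independent standard exponential variables satisfy certain inequalities $\lambda_l\le\lambda_i+\lambda_j$. This probability is positive, so Conjecture I holds for $\cA$. For the central product of two Heisenberg Lie rings, we get $\int_0^\infty(1+x)^2\ee^{-3x}\dd x=17/27$, in agreement with \cite[\S7.2]{Ros}.
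\end{ex}

\section{Leading terms II: the behaviour at zero}

Let $A$ be a nilpotent algebra or module of rank $d\ge2$ over $\fO$. Refining its central series over $K$ and intersecting with $A$, we obtain a \emph{central flag}. This is a chain $A=A_1\supset\dots\supset A_{d+1}=0$ with $A_i/A_{i+1}\approx\fO$ and $AA_i+A_iA+\cE A_i\subset A_{i+1}$.

Write $A=\fO z\oplus A_2$. Let $A'$ be the same $\fO$-module with the same structure on $A_2$, but with $zA'=A'z=\cE z=0$.

\begin{lemma}\label{strip}
We have $a_n(A)\equiv a_n(A')\bmod q^{\lceil cn\rceil}$, where $c=\frac1{2(d-1)^2}$.
\end{lemma}
\begin{proof}
A sublattice of index $q^n$ has the form $\Gamma+\fO x$ with $x=\pi^{n-j}z+b$. Here $\Gamma\subset A_2$ has index $q^j$, and $\Gamma$ and $b\in A_2/\Gamma$ are uniquely determined. All products lie in $A_2$. Hence the sublattice is a subobject if and only if $\Gamma$ is a subobject of $A_2$ and
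\begin{equation}\label{cond}
x\Gamma+\Gamma x+\fO x^2+\cE x\subset\Gamma.
\end{equation}
Fix $\Gamma$. We compare the numbers of solutions $b$ of \eqref{cond} for $A$ and for $A'$.

If $j\le n/2$, then $\pi^{n-j}A_2\subset\Gamma$. All terms involving $z$ then lie in $\Gamma$, so the two numbers agree.

Suppose that $j>n/2$. For $2\le i\le d+1$, let $\gamma_i\ge0$ be minimal with $\pi^{\gamma_i}A_i\subset\Gamma$. Then $\gamma_2\ge j/(d-1)$ and $\gamma_{d+1}=0$. So there is an $i$ with $\gamma_i-\gamma_{i+1}\ge j/(d-1)^2>cn$. The module $D=\pi^{\gamma_{i+1}}A_i$ satisfies
\[
AD+DA+\cE D\subset\pi^{\gamma_{i+1}}A_{i+1}\subset\Gamma ,
\]
and the same holds in $A'$. Both sets of solutions are therefore unions of cosets of $(D+\Gamma)/\Gamma$. This module has length at least $\gamma_i-\gamma_{i+1}$, by the minimality of $\gamma_i$. Hence both numbers are divisible by $q^{\lceil cn\rceil}$.
\end{proof}

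\begin{proof}[Proof of Theorem \ref{B}]
(i) Let $\fO^i\oplus A_{i+1}$ denote the direct sum of $A_{i+1}$ and $\fO^i$ with the zero structure. It has a central flag in which the summand $\fO^i$ comes last:
\[
\fO^i\oplus A_{i+1}\supset\fO^i\oplus A_{i+2}\supset\dots\supset\fO^i\supset\fO^{i-1}\supset\dots\supset0.
\]
With respect to this flag, $(\fO^i\oplus A_{i+1})'=\fO^{i+1}\oplus A_{i+2}$. Applying Lemma \ref{strip} for $i=0,\dots,d-1$ to $A=\cA_\fO$ gives $a_n(A)\equiv a_n(\fO^d)=\binom{n+d-1}{d-1}_q \bmod q^{\lceil cn\rceil}$.

It follows that the power series $\Delta_K(T)=\sum_n(a_n(A)-a_n(\fO^d))T^n$ converges $p$-adically for $|T|_p<|q|_p^{-c}$. It is a rational function (see \cite[Thm 3.5]{GSS} and \cite[\S5.2]{Ros}), so it has no pole in this disc. In particular, it is regular at $T=1$.

(ii) Write $Q=Q'Q''$, where $Q'$ collects the factors with $a_j/b_j<c$. The zeros of $Q'(q,T)$ lie in the above disc, so $Q'(q,T)$ divides $Q(q,T)\Delta_K(T)$.

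Adjoin a point to the list of the $V_i$ to account for $\fO^d$. By \eqref{denef}, for some fixed $e\ge0$ and almost all $\fp$, we have
\[
T^eQ(q,T)\Delta_K(T)=\sum_i\#V_i(\FF_q)N_i(q,T)\qquad\text{with }N_i\in\mathcal R[T].
\]
The leading coefficient of $Q'$ is a unit of $\mathcal R$. Hence division with remainder by $Q'$ is possible in $\mathcal R[T]$ and commutes with specialisation of $\qq$. Apply Lemma \ref{transfer} to the coefficients of the remainders of the $N_i$. We find that
\[
H(y,T):=Q''(y^2,T)\Bigl(Z(y,T)-\prod_{i=0}^{d-1}(1-y^{2i}T)^{-1}\Bigr)
\]
is a Laurent polynomial in $T$. By Proposition \ref{Z}, it lies in $\ZZ[y^{\pm1},T]$.

Now put $y=\ee^{h/2}$ and $T=\ee^{-sh}$. Both $H$ and $Q''$ become elements of $\QQ[s][[h]]$. The lowest coefficient of $Q''$ is a product of factors $b_js-a_j$ with $a_j/b_j\ge c$. So every coefficient of $H/Q''$ is regular for $\mathrm{Re}(s)<c$. By \eqref{expand}, the coefficient of $h^{-d}$ is the function in (ii).
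\end{proof}

\section{An explicit formula for a class of modules}\label{s:formula}

The computation in this section adapts Voll's treatment \cite{Vol05} of groups with smooth Pfaffian hypersurfaces, which starts from \cite[Lemma 6.1]{GSS}.

Let $V=\ZZ^N$ and $W=\ZZ^r$ with $r\ge3$. Let $M(\xi)$ be a matrix with $N$ columns whose entries are integral linear forms in $\xi\in W^*$. Define $\phi_i\colon V\to W$ by $\xi(\phi_iv)=(M(\xi)v)_i$ and extend it by zero on $W$. We obtain two module structures on $V\oplus W$. For $\cM_1$, the set $\cE$ consists of the $\phi_i$. For $\cM_0$, it also contains the projection onto $W$. If $M$ is skew-symmetric, then it defines a Lie bracket $V\times V\to W$, and the submodules of $\cM_1$ are the ideals of the resulting Lie ring of class at most $2$.

Call $M$ \emph{separating} if $\ker M(\xi)\cap\ker M(\xi')=0$ for all linearly independent $\xi,\xi'\in W^*_\CC$. This says that a certain closed subvariety of $\PP^{N-1}\times\mathrm{Gr}(2,r)$ is empty, so it persists modulo almost all primes. We tacitly discard finitely many primes from now on.

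For $\xi\in\PP^{r-1}(\fO/\pi^g)$, let $\delta(\xi)$ be the length of the kernel of $M(\xi)$ on $(\fO/\pi^g)^N$. For $\epsilon\in\{0,1\}$, put
\[
J=\sum_{g\ge1}(q^{\epsilon N}T^{N+1})^g\sum_{\xi\in\PP^{r-1}(\fO/\pi^g)}T^{-\delta(\xi)}.
\]

\begin{prop}\label{formula}
Let $M$ be separating. If $(1-q^{-1})J$ is given by a formula of type \eqref{denef} with limit $J_\topo$, then
\[
\zeta_{\cM_\epsilon,\topo}(s)=\frac{(r-1)!\,J_\topo(s)}{\prod_{i=0}^{N-1}(s-i)\ \prod_{i=2}^r\bigl((N+i)s-i(r-i+\epsilon N)\bigr)}.
\]
\end{prop}
\begin{proof}
A submodule determines its intersection $\Lambda$ with $W_\fO$ and its projection to $V_\fO$. The projection may be any sublattice of $X(\Lambda)=\{v:\phi_iv\in\Lambda\text{ for all }i\}$. Each such pair arises from exactly $|W_\fO:\Lambda|^{\epsilon N}$ submodules. So the local zeta function is $S\prod_{i=0}^{N-1}(1-q^iT)^{-1}$, where
\[
S=\sum_\Lambda|W_\fO:\Lambda|^{\epsilon N-s}\,|V_\fO:X(\Lambda)|^{-s}.
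\]

Write $\Lambda=\{w:\xi_j(w)\equiv0\bmod\pi^{\lambda_j}\text{ for all }j\}$, for a basis $(\xi_j)$ of $W_\fO^*$ and $\lambda_1\ge\dots\ge\lambda_r\ge\lambda_{r+1}=0$. Put $g_i=\lambda_i-\lambda_{i+1}$. Then $v\in X(\Lambda)$ if and only if $M(\xi_j)v\equiv0\bmod\pi^{\lambda_j}$ for all $j$. As $M$ is separating, the conditions for $j=1,2$ force $v\in\pi^{\lambda_2}V_\fO$, after which only the condition for $j=1$ remains. Hence $X(\Lambda)$ has colength $N\lambda_1-\delta(\xi_1\bmod\pi^{g_1})$, where the last term is $0$ if $g_1=0$.

It is well known that the number of $\Lambda$ with given $(g_i)$ is $f_I\,q^{\sum i(r-i)g_i}$. Here $I=\{i<r:g_i>0\}$ and $f_I=\binom rI_{q^{-1}}$ is the Gaussian multinomial coefficient. If $g_1>0$, then $\Lambda$ determines the point $\xi_1\in\PP^{r-1}(\fO/\pi^{g_1})$. By $\mathrm{GL}_r(\fO)$-equivariance, each of the $f_{\{1\}}q^{(r-1)g_1}$ points occurs equally often. With $Y_i=q^{i(r-i+\epsilon N)}T^{N+i}$, we obtain
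\[
S=\frac1{1-Y_r}\sum_{I\subset\{2,\dots,r-1\}}\Bigl(f_I+\frac{f_{I\cup\{1\}}}{f_{\{1\}}}J\Bigr)\prod_{i\in I}\frac{Y_i}{1-Y_i}.
\]
The quotients $f_{I\cup\{1\}}/f_{\{1\}}$ are polynomials in $q^{-1}$. After multiplication by $(1-q^{-1})^r$, only the term containing $J$ with $I=\{2,\dots,r-1\}$ survives in the limit. Its coefficient tends to $(r-1)!$.
\end{proof}

For a subscheme $C\subset\PP^{r-1}$ and $\xi\in\PP^{r-1}(\fO/\pi^g)$, let $\nu_C(\xi)$ be the largest $i\le g$ such that $\xi\bmod\pi^i$ lies on $C$.

\begin{lemma}\label{curves}
Suppose that $\delta=(N-\rho)g+\sum_jw_j\nu_{C_j}$ for disjoint smooth curves $C_j$ and integers $\rho,w_j$. Put $L=(\rho+1)s-(r-1)-\epsilon N$ and $L_w=(\rho+1-w)s-1-\epsilon N$. Then
\[
J_\topo=\frac1L\Bigl(r+\sum_j\frac{w_j\,\chi(C_j)\,s}{L_{w_j}}\Bigr).
\]
\end{lemma}
\begin{proof}
By Hensel's lemma, for $1\le i\le g$ there are $\#C_j(\FF_q)\,q^{i-1+(r-1)(g-i)}$ points $\xi$ with $\nu_{C_j}(\xi)\ge i$. Put $z=q^{\epsilon N}T^{\rho+1}$. Summing geometric series gives
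\[
J=\frac1{1-q^{r-1}z}\Bigl(\#\PP^{r-1}(\FF_q)\,z+\sum_j\#C_j(\FF_q)\frac{(1-T^{w_j})T^{-w_j}z}{1-qT^{-w_j}z}\Bigr).
\]
Now take the limit.
\end{proof}

\section{Applications}

We now prove Theorem \ref{C}.

\subsection{Example: an algebra with $m(\cA)=0$}

\paragraph{Setting up the integral.}
Let $V=\CC^7$ and endow $R=\End(V)\otimes\CC^2=\End(V)\oplus\End(V)$ with the trace form. Let $Y\subset R$ be a subspace defined over $\QQ$ and let $U=Y^\perp$. Define a multiplication on $U\oplus V$ by $UU=VV=0$ and
\[
u\cdot v=\phi(v),\qquad v\cdot u=\psi(v)\qquad\text{for }u=(\phi,\psi)\in U,\ v\in V.
\]
The integral points form an algebra $\cA$ over $\ZZ$ of rank $105-\dim Y$.

A weight function $(F,\lambda)$ on $V$ induces the weight function $\theta$ on $R$ given by
\[
\theta(\phi,\psi)=\max_{v\ne0}\bigl(\max\{\omega_V(\phi v),\omega_V(\psi v)\}-\omega_V(v)\bigr).
\]
Its weights are the differences $\lambda_i-\lambda_j$, each taken twice. Rescaling $V$ is an automorphism of $\cA_\CC$, and $\omega_U\oplus\omega_V$ is compatible if and only if $\omega_U\ge\theta|_U$. By Lemma \ref{loc},
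\[
m(\cA)=\int_V\exp\Bigl(-\sum\sigma^+\Bigr)\dd\omega_V,
\]
where $\sigma$ runs over the weights of $\theta|_U$.

The weights of $R$ are those of $U$ together with those of $R/U\approx Y^*$. Since $\theta$ is self-dual for the trace form, the latter are the negatives of the weights $\tau$ of $\theta|_Y$. Therefore
\begin{equation}\label{dual}
\sum\sigma^+=2\sum_{i<j}(\lambda_j-\lambda_i)-\sum(-\tau)^+.
\end{equation}
We have $\theta(y)<0$ if and only if $y$ \emph{lowers} $F$, that is, both components of $y$ map each $F_i$ into $F_{i-1}$. Let $X\subset\PP(Y)$ be the set of points which lower some flag.

\paragraph{Choosing $Y$.}
Let $Y_0,\dots,Y_8\subset\mathfrak{sl}_7$ be generic subspaces with $\dim Y_0=6$, $\dim Y_1=\dots=\dim Y_7=2$, and $\dim Y_8=1$. Their sum is direct. Let $c_1,\dots,c_8\in\QQ^2$ be pairwise linearly independent, and put
\[
Y=(Y_0\otimes\CC^2)\oplus\bigoplus_{i=1}^8Y_i\otimes c_i .
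\]
Then $\dim Y=27$, so $\cA$ has rank $78$.

\begin{lemma}\label{X}
Every point of $X$ has the form $\phi\otimes v$ with $\phi$ regular nilpotent and $v\in\CC^2$. The set $X$ contains no line, and $\chi(X)=-132\cdot7!$.
\end{lemma}
\begin{proof}
Regard the choice of the $Y_i$ as a generic linear map $\iota$ from an abstract space $\bigoplus Y_i$ to $\mathfrak{sl}_7$. If $y\in Y$ is a tensor of rank $2$, then $\iota\mapsto(\iota\otimes1)y$ is a surjective linear map onto $\mathfrak{sl}_7\oplus\mathfrak{sl}_7$. The pairs which lower some flag form a set of dimension at most $3\binom72=63$, hence of codimension at least $33$. As $33>\dim\PP(Y)$, the set $X$ contains no tensor of rank $2$ for generic $\iota$.

The tensors of rank $1$ in $Y$ are the $\phi\otimes v$ with $\phi\in Y_0$, and the $\phi\otimes c_i$ with $\phi\in Y_0+Y_i$. Such a tensor lowers a flag if and only if $\phi$ is nilpotent.

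The nilpotent cone in $\mathfrak{sl}_7$ is a complete intersection of degrees $2,3,\dots,7$. It is smooth at the regular nilpotent elements, and the other nilpotent elements have codimension $8$ in $\mathfrak{sl}_7$ \cite{Kos}. By Bertini's theorem, its projectivisation misses $\PP(Y_0)=\PP^5$ and meets $\PP(Y_0+Y_8)=\PP^6$ in $7!$ points. For $1\le i\le7$, it meets $\PP(Y_0+Y_i)=\PP^7$ in a smooth connected curve of degree $7!$ with canonical bundle $\mathcal O(27-8)=\mathcal O(19)$. All these intersections consist of regular elements.

Thus $X$ is the disjoint union of $7!$ points and seven curves of Euler characteristic $-19\cdot7!$. The claims follow.
\end{proof}

\paragraph{Summing up.}
The elements of $Y$ which lower a given flag form a linear space, of dimension at most $1$ by Lemma \ref{X}. A regular nilpotent element lowers exactly one flag. So $X$ maps injectively into $\Fl(V)$.

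Put $g_j=\lambda_{8-j}-\lambda_{7-j}$ for $1\le j\le6$. On the image of $X$, exactly one weight $\tau$ is negative, and it equals $-\min_jg_j$. Elsewhere, no $\tau$ is negative. Furthermore,
\[
\sum_i\lambda_i+2\sum_{i<j}(\lambda_j-\lambda_i)=7\lambda_1+\sum_{j=1}^6\beta_jg_j,\qquad \beta_j=j(15-2j),\qquad\sum_j\beta_j=133 .
\]
The minimum of independent exponential variables with rates $\beta_j$ is exponential with rate $133$. Using \eqref{dual} and $\chi(\Fl(V))=7!$, we conclude that
\[
m(\cA)=\frac17\int_{g_j>0}\ee^{-\sum\beta_jg_j}\Bigl(7!+\chi(X)\bigl(\ee^{\min g_j}-1\bigr)\Bigr)\dd g
=\frac1{7\prod\beta_j}\Bigl(7!+\frac{\chi(X)}{132}\Bigr)=0.
\]
By Theorem \ref{A}, $\deg\zeta_{\cA,\topo}<-78$.

\subsection{Example: two Lie rings of class $2$}\label{ss:lie}

We apply \S\ref{s:formula} with $\epsilon=1$ to skew-symmetric matrices $M=\left[\begin{smallmatrix}0&M_0\\-M_0^\top&0\end{smallmatrix}\right]$, using two standard facts about a generic $a\times b$ matrix of linear forms in $r$ variables.

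First, it is separating if $2a>b-1+2(r-2)$, since each point of $\PP^{b-1}\times\mathrm{Gr}(2,r)$ imposes $2a$ conditions. Block sums of separating matrices are separating.

Second, for $a\le b$, its rank drops in codimension $b-a+1$, and drops by two in codimension $2(b-a+2)$. If the second locus is empty, then the first is a smooth scheme $C$, defined by the maximal minors. In that case, the matrix at $\xi$ has $a-1$ unit elementary divisors, and the last one has valuation $\nu_C(\xi)$.

\paragraph{A negative zero.}
Let $r=3$ and let $M_0$ be generic of size $6\times6$. Then $M$ is separating and $C$ is a smooth plane sextic, so $\chi(C)=-18$. We have $N=\rho=12$ and $\delta=2\nu_C$. Proposition \ref{formula} and Lemma \ref{curves} give the topological ideal zeta function of this Lie ring of rank $15$:
\begin{equation}\label{rank15}
\frac{-6(s+13)}{(11s-13)(13s-14)(14s-26)(15s-36)\prod_{i=0}^{11}(s-i)}.
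\end{equation}

\paragraph{A drop in degree.}
Let $r=4$ and let $M_0$ be the block sum of generic matrices of sizes $5\times6$ and $8\times11$. Both blocks and their transposes are separating. The second block has constant rank on $\PP^3$. The first drops rank along a smooth curve $C$. The Hilbert--Burch resolution $0\to\mathcal O(-6)^5\to\mathcal O(-5)^6\to\mathcal I_C\to0$ gives $\chi(\mathcal O_C)=1+24-50=-25$, so $\chi(C)=-50$.

Here $N=30$, $\rho=26$, and $\delta=4g+2\nu_C$. Since $4(25s-31)-100s=-124$, the topological ideal zeta function of this Lie ring of rank $34$ is
\[
\frac{-744}{(25s-31)(27s-33)(32s-64)(33s-93)(34s-120)\prod_{i=0}^{29}(s-i)}.
\]
It has degree $-35$. As a check, the two residues at zero are $1/14!$ and $-1/33!$, as Theorem \ref{B} requires.

\subsection{Example: a nilpotent algebra with a negative zero}

Let $\cM$ be the nilpotent module underlying \eqref{rank15}, with endomorphisms $\phi_1,\dots,\phi_{12}$. By Theorem \ref{A}, $m(\cM)<0$. Let $U$ be free abelian on $u_1,\dots,u_{12}$. For $n\ge1$, let $\cA_n$ be the direct sum of $\cM$, $U$, and the free abelian group on symbols $x_{ij},y_{ij}$ with $1\le i\le n$ and $1\le j\le12$. Define a commutative multiplication by
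\[
x_{ij}y_{ij}=u_j,\qquad u_jv=\phi_j(v)\quad(v\in\cM),
\]
all other products of basis elements being zero. The algebra $\cA_n$ is nilpotent.

\begin{lemma}
We have $m(\cA_n)<0$ for all large $n$.
\end{lemma}
\begin{proof}
Consider the torus which rescales $\cM$ and rescales $x_{ij}$ and $y_{ij}$ by mutually inverse factors. Its weight spaces are $U$, $\cM$, and the lines spanned by the $x_{ij}$ and $y_{ij}$. The sum of two independent standard exponential variables exceeds $x$ with probability $\eta(x)=(1+x)\ee^{-x}$. By Lemma \ref{loc}(i),
\[
m(\cA_n)=\int_U\int_\cM\bigl[\omega_\cM(uv)\le\omega_U(u)+\omega_\cM(v)\text{ for all }u,v\bigr]\prod_j\eta(\omega_U(u_j))^n\dd\omega_\cM\dd\omega_U.
\]
If we replace the indicator by $[\omega_\cM\text{ is compatible}]$, then the integral becomes
\[
m(\cM)\Bigl(\int_0^\infty\eta(x)^n\ee^{-x}\dd x\Bigr)^{12},
\]
again by Lemma \ref{loc}(i). As $\eta(x)=1-x^2/2+O(x^3)$, this is asymptotic to a negative multiple of $n^{-6}$.

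It remains to bound the error. Let $\mu$ be the largest weight of $\omega_U$. Some $u_j$ has weight $\mu$, so the product over $j$ is at most $\eta(\mu)^n$. The two indicators agree unless two weights of $\omega_\cM$ differ by at most $\mu$, and this happens on a set of measure $O(\mu)$. For fixed weights, both integrands are constant on the pieces of a finite constructible partition of $\Fl(U_\CC)\times\Fl(\cM_\CC)$ which is independent of $n$ and of the weights. Hence the error is $O\bigl(\int_0^\infty\mu^{12}\eta(\mu)^n\dd\mu\bigr)=O(n^{-13/2})$.
\end{proof}

Fix such an $n$ and let $d$ be the rank of $\cA_n$. By Theorem \ref{B}, $\zeta_{\cA_n,\topo}$ has no pole on the negative real axis and has sign $(-1)^d$ immediately to the left of $0$. By Theorem \ref{A}, it has sign $(-1)^{d+1}$ near $-\infty$. It therefore has a negative zero.

The same example shows that the reduced subalgebra zeta function of a nilpotent non-associative algebra can have negative coefficients, so it need not be a Hilbert series; cf.\ \cite[\S1.4.1]{LMV}.

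\subsection{Example: a module without a pole at zero}

We apply \S\ref{s:formula} with $\epsilon=0$ and $r=4$.

\paragraph{The matrix.}
Let $M'$ be the block sum of the following three matrices.
\begin{enumerate}
\item[(a)] Choose linear forms $\ell_0,\dots,\ell_{96}$ in $y=(\xi_1,\xi_2,\xi_3)$, any three of them linearly independent. The first block is the map $v\mapsto(\ell_i(y)v_i)_i$ on $\{v\in\ZZ^{97}:\sum v_i=0\}$. It has $96$ columns.

Let $\Sigma\subset\PP^2$ consist of the $\kappa=\binom{97}2=4656$ points $\ell_i=\ell_j=0$. For primitive $y$, at most two of the $\ell_i(y)$ are non-units, and the kernel has length $\nu_\Sigma(y)$. If $y=\pi^jy'$ with $y'$ primitive and $j<g$, the length is $96j+\nu_\Sigma(y'\bmod\pi^{g-j})$. If $y=0$, it is $96g$. This block degenerates along a union of $\kappa$ lines.
\item[(b)] Take a generic $101\times101$ matrix of linear forms on a plane $\ell=0$ and stack it on $\ell$ times the identity matrix. The kernel has length $\nu_C$, where $C$ is a smooth plane curve with $\chi(C)=-101\cdot98=-9898$.
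\item[(c)] Stack $\ell'$ and $\ell''$ times the $99\times99$ identity matrix. The kernel has length $99\nu_{C'}$, where $C'$ is the line $\ell'=\ell''=0$.
\end{enumerate}
We move (b) and (c) by generic changes of coordinates, so that the three degeneracy curves in $\PP^3$ are disjoint.

To obtain a separating matrix, replace $M'$ by the map
\[
(v_1,\dots,v_4)\mapsto\bigl((\xi_iv_j-\xi_jv_i)_{i<j},\ (M'(\xi)v_j)_j\bigr).
\]
For primitive $\xi$, its kernel is $\{(\xi_jv)_j:M'(\xi)v=0\}$. So $\delta$ is unchanged, and a non-zero vector in the kernel determines the point $\xi$. This matrix has $4(96+101+99)=1184$ columns. Finally, add $51$ blocks $(\xi_1,\dots,\xi_4)^\top$, which do not affect $\delta$. The result is a separating matrix $M$ with $N=\rho=1235$.

\paragraph{Computing the pieces.}
Put $z=T^{1236}$ and, as in Lemma \ref{curves}, $L=1236s-3$, $L_1=1235s-1$, and $L_{99}=1137s-1$. Let $J^{(a)}$ be defined like $J$, but with only the contribution of (a) to $\delta$. The points $\xi$ with $y$ primitive contribute
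\[
J^\circ=\sum_{g\ge1}(qz)^g\!\!\sum_{y\in\PP^2(\fO/\pi^g)}\!\!T^{-\nu_\Sigma(y)}
=\frac1{1-q^3z}\Bigl(\#\PP^2(\FF_q)\,qz+\kappa\frac{(1-T)T^{-1}qz}{1-qT^{-1}z}\Bigr).
\]
Hence $J^\circ_\topo=(3+\kappa s/L_1)/L$.

The remaining points have the form $(\pi^jy':1)$ with $1\le j\le g$. For $j<g$, each point of $\PP^2(\fO/\pi^{g-j})$ has $(1-q^{-1})q^{g-j}$ representatives $y'$. Since $zT^{-96}=T^{1140}$, we get
\[
J^{(a)}=J^\circ+\frac{T^{1140}}{1-T^{1140}}\bigl(1+(1-q^{-1})J^\circ\bigr).
\]
Using $3\cdot1140+1236=\kappa$ and $1235\kappa/1140=5044$, we find that
\[
LJ^{(a)}_\topo=3+\frac{\kappa s}{L_1}+\frac{1236+\kappa/L_1}{1140}
=\frac{\kappa s}{L_1}+\frac\kappa{1140}\Bigl(1+\frac1{L_1}\Bigr)=\frac{9700s}{L_1}.
\]

\paragraph{Summing up.}
As the degeneracy curves are disjoint, $T^{-\delta}-1$ is the sum of the corresponding expressions for the three blocks. The contributions of (b) and (c) are therefore those in Lemma \ref{curves}:
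\[
LJ_\topo=\frac{9700s}{L_1}-\frac{9898s}{L_1}+\frac{198s}{L_{99}}=\frac{198\cdot98\,s^2}{L_1L_{99}}.
\]
Thus $J_\topo$ has a zero of order exactly $2$ at $s=0$. So does the denominator in Proposition \ref{formula}, through its factors $s$ and $1239s$. Hence $\zeta_{\cM_0,\topo}(0)$ is finite and non-zero. This completes the proof of Theorem \ref{C}. \qed

{\footnotesize
\begin{thebibliography}{99}
\bibitem{DL} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. 5 (1992), 705--720.
\bibitem{dSG} M.~du Sautoy and F.~Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. 152 (2000), 793--833.
\bibitem{dSL} M.~du Sautoy and F.~Loeser, \emph{Motivic zeta functions of infinite-dimensional Lie algebras}, Selecta Math. 10 (2004), 253--303.
\bibitem{Evs} A.~Evseev, \emph{Reduced zeta functions of Lie algebras}, J. reine angew. Math. 633 (2009), 197--211.
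\bibitem{GSS} F.~Grunewald, D.~Segal, and G.~Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. 93 (1988), 185--223.
\bibitem{Katz} N.~Katz, appendix to T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008), 555--624.
\bibitem{Kos} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.
\bibitem{LMV} S.~Lee, J.~Maglione, and C.~Voll, \emph{Strong uniformity of integral representation zeta functions of forest quivers}, arXiv:2612.05568.
\bibitem{LV} S.~Lee and C.~Voll, \emph{Enumerating graded ideals in graded rings associated to free nilpotent Lie rings}, arXiv:1606.04515.
\bibitem{PR} J.~M.~Petschick and T.~Reunbrouck, \emph{Small poles of local zeta functions of groups and algebras}, arXiv:2611.41710.
\bibitem{Reu} T.~Reunbrouck, \emph{$p$-Adic asymptotic subalgebra enumeration}, arXiv:2605.20422.
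\bibitem{Ros} T.~Rossmann, \emph{Computing topological zeta functions of groups, algebras, and modules, I}, arXiv:1405.5711.
\bibitem{SVV} V.~Siconolfi, M.~Vantomme, and C.~Voll, \emph{Subgroup growth in free class-$2$-nilpotent groups}, arXiv:2305.19665.
\bibitem{Vol05} C.~Voll, \emph{Functional equations for local normal zeta functions of nilpotent groups}, Geom. Funct. Anal. 15 (2005), 274--295.
\bibitem{Vol19} C.~Voll, \emph{Ideal zeta functions associated to a family of class-$2$-nilpotent Lie rings}, arXiv:1902.01794.
\end{thebibliography}}

\end{document}
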